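\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\def\Rset{\mathbb{R}}
\def\one{\mathbf{1}}
\def\us{\underline{s}}
\def\proof{\noindent{\em Proof.} }
\def\qed{\hfill$\Box$\medskip}
\DeclareMathOperator{\osc}{osc}

\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Optimal feedback synthesis for the bioremediation of water resources with any number of patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\em Abstract.}
We consider the minimal-time cleaning, with one bioreactor, of a water resource made of $n$ patches coupled by diffusion. For two patches, Ram\'irez, Rapaport and Riquelme proved that it is optimal to always treat the most polluted one. We determine, for every $n$, the networks on which this rule is optimal. It is optimal from all states in which every patch is polluted if and only if the diffusion coefficients are proportional to the products of the volumes. It is optimal from all states, for all increasing concave growth functions, if and only if in addition the diffusion vanishes or any two patches hold at least one third of the water. On a connected network without this proportionality, and for a $C^2$ growth function, there is an open set of states from which no ordinary optimal control exists.

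\section{Introduction}

A polluted lake or lagoon can be cleaned without being emptied and without receiving any biomass. Its water is circulated through a small external bioreactor, where micro-organisms consume the pollutant, and is sent back after settling. A large resource is seldom well mixed. The operator has therefore two decisions to make at each time: how fast to feed the reactor, and from where.

The minimal-time problem was introduced by Gajardo, Harmand, Ram\'irez and Rapaport \cite{GHRR11}, who solved it for a homogeneous resource and for two compartments in series. The feedback of the homogeneous case remains optimal in the presence of a dead zone \cite{GRRR12}. The work closest to ours is that of Ram\'irez, Rapaport and Riquelme \cite{RRR16}, in which two patches communicate by diffusion and each has a pump. For an increasing concave growth function, they proved that an ordinary optimal control exists despite the lack of convexity. This control treats the more polluted patch until the concentrations agree, and keeps them equal afterwards. We call this rule {\em greedy}. Later contributions deal with a controlled recirculation \cite{RR19} and with an inhomogeneous reactor \cite{CIRR17}; see also the thesis \cite{R16} and the survey \cite{G17}. As far as we know, the optimal syntheses obtained so far for this problem involve at most two zones in the resource.

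Here we allow any number of patches, with arbitrary volumes and diffusion coefficients, and a class of growth functions that also contains the non-monotonic Haldane law. We call a network {\em uniform} when the diffusion coefficient between two patches is proportional to the product of their volumes. The main results are the following.
\begin{itemize}
\item On a uniform network with non-zero diffusion, the greedy rule minimizes the total amount of pollutant at all times simultaneously (Proposition \ref{prop_mass}).
\item The rule is time-optimal from all states in which every patch is polluted if and only if the network is uniform (Proposition \ref{prop_uniform}).
\item It is time-optimal from all states and for all growth functions if and only if the network is uniform and either the diffusion vanishes or any two patches hold at least $1/3$ of the total volume (Proposition \ref{prop_third}).
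\item For a connected network and a $C^2$ growth function, ordinary optimal controls exist from all states in which every patch is polluted if and only if the network is uniform (Proposition \ref{prop_existence}).
\end{itemize}
Two patches always form a uniform network and hold the whole volume, so the synthesis of \cite{RRR16} is the case $n=2$ of the third statement.

We borrow from \cite{RRR16} the functions $\beta$, $\gamma$ and $T$ below, the form of the switching functions, and the idea of excluding extremals along which these functions are ordered differently from the concentrations. With two patches, the mean concentration lies between the two concentrations that are compared, and this fixes the sign of every term in that argument. With three or more, both may exceed the mean. One of the terms can then have the wrong sign, and it sometimes dominates the others.

Section \ref{sec_def} sets up the model and the greedy feedback. Section \ref{sec_relaxed} reduces the problem to a control-affine one and studies its extremals. The optimality results and their converses are proved in Section \ref{sec_feedback}. Section \ref{sec_value} bounds the minimal time on an arbitrary network and examines when it is attained. We end with examples for the Monod law and some comments.

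\section{Definitions and preliminaries}
\label{sec_def}

Let $n\geq2$. We write $e_1,\dots,e_n$ for the canonical basis of $\Rset^n$, $\Sigma$ for its convex hull, $\one=(1,\dots,1)$ and $\Delta=\Rset_+\one$. Inequalities between vectors are componentwise.

Patch $i$ holds a fraction $r_i>0$ of the water, with $\sum_ir_i=1$, and has pollutant concentration $s_i$. The diffusion coefficients are $d_{ij}=d_{ji}\geq0$ for $i\neq j$. We set $R=\mathrm{diag}(r_1,\dots,r_n)$ and
\[
(Ls)_i=\sum_{j\neq i}d_{ij}(s_i-s_j),\qquad m(s)=\langle r,s\rangle,\qquad M(s)=\max_is_i,\qquad A(s)=\{i\,|\,s_i=M(s)\}.
\]
The network is {\em connected} if the graph with edges $\{d_{ij}>0\}$ is connected. It is {\em uniform} if $d_{ij}=\kappa r_ir_j$ for some $\kappa\geq0$, in which case
\[
(Ls)_i=\kappa r_i(s_i-m(s)).
\]
This happens when each patch exchanges water with a common mixing point at a rate proportional to its volume.

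As in \cite{RRR16}, the reactor is at quasi-steady state and time is measured on the slow scale. The controls are the distribution $\alpha$ of the flow among the pumps and the output concentration $z$ of the reactor. If $\mu(\cdot)$ is the growth function and $\beta(\sigma,z)=\mu(z)(\sigma-z)$, the dynamics are
\begin{equation}
\label{dyn}
r_i\dot s_i=-\alpha_i\beta(s_i,z)-(Ls)_i,\qquad \alpha\in\Sigma,\quad 0\leq z\leq\langle\alpha,s\rangle,\qquad s(0)=x\in\Rset_+^n .
\end{equation}
Measurable controls that satisfy these constraints are called {\em admissible} (or ordinary), and so are their trajectories. Given a threshold $\us>0$, the target and the set of fully polluted states are
\[
{\cal T}=[0,\us]^n,\qquad {\cal P}=[\us,+\infty)^n\setminus{\cal T}.
\]
We denote by $V(x)$ the infimum of the times at which admissible trajectories from $x$ reach ${\cal T}$.

\begin{assumption}
\label{H}
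The function $\mu(\cdot)$ is $C^1$ on $\Rset_+$, vanishes at $0$ and is positive elsewhere. There is $\bar z\in(0,+\infty]$ such that $\mu'$ is positive and non-increasing on $[0,\bar z)$, and non-positive on $[\bar z,+\infty)$.
\end{assumption}

This assumption holds throughout the paper. The increasing concave functions of \cite{RRR16} correspond to $\bar z=+\infty$. The Haldane law $\bar\mu z/(K+z+z^2/K_I)$ satisfies it with $\bar z=\sqrt{KK_I}$. Define
\[
\gamma(\sigma)=\max_{z\geq0}\beta(\sigma,z),\qquad \sigma\in\Rset ,
\]
which is zero for $\sigma\leq0$.

\begin{lemma}
\label{lem_gamma}
For $\sigma>0$ the maximum is attained at a single point $\hat z(\sigma)\in(0,\sigma/2]$, and $\hat z(\cdot)$ is increasing. The function $\gamma$ is convex and $C^1$ on $\Rset$, and
\begin{equation}
\label{elasticity}
0<\sigma\gamma'(\sigma)\leq2\gamma(\sigma),\qquad\sigma>0 .
\end{equation}
If $\mu$ is $C^2$, then $\gamma$ is $C^2$ on $(0,+\infty)$.
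\end{lemma}

\proof
A maximizer $z$ lies in $(0,\sigma)$ and satisfies $\mu'(z)(\sigma-z)=\mu(z)$. Hence $z<\bar z$ and
\begin{equation}
\label{zhat}
\sigma=z+\mu(z)/\mu'(z).
\end{equation}
The right-hand side is continuous and increasing on $[0,\bar z)$, so $\hat z$ is single-valued, continuous and increasing. Concavity gives $\mu(z)\geq z\mu'(z)$, hence $\hat z(\sigma)\leq\sigma/2$. As a maximum of affine functions, $\gamma$ is convex. The function $\mu(\hat z(\cdot))$, extended by $0$ to $\sigma\le0$, is a continuous selection of its subdifferential, and is thus its derivative. Therefore $\gamma/\gamma'=\sigma-\hat z(\sigma)\geq\sigma/2$. If $\mu$ is $C^2$, the right-hand side of \eqref{zhat} has derivative $2-\mu\mu''/\mu'^2\geq2$, so $\hat z$ is $C^1$.
\qed

For $\sigma>0$ we shall use the functions
\[
T(\sigma)=\int_{\us}^{\sigma}\frac{du}{\gamma(u)},\qquad
\ell(\sigma)=\frac{\gamma(\sigma)}{\gamma'(\sigma)}=\sigma-\hat z(\sigma),\qquad
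\theta(\sigma)=\frac{\sigma\ell'(\sigma)}{\ell(\sigma)},
\]
the last one only when $\mu$ is $C^2$.

We also need a standard property of linear cooperative systems, which follows from the variation of constants formula.
\begin{itemize}
\item[(P)] Let $R\dot y=-(L+C(t))y+f(t)$, with $C(\cdot)$ diagonal and locally bounded, $f\geq0$ and $y(0)\geq0$. Then $y\geq0$, and a positive component remains positive. If the network is connected, all components of $y(t)$ are positive for $t>0$, unless $y(0)=0$ and $f=0$ a.e.\ on $[0,t]$.
\end{itemize}
In particular, admissible trajectories stay in $\Rset_+^n$. They are bounded because $\dot m\leq0$.

An admissible control is called {\em greedy} if, at almost every time,
\[
z=\hat z(M(s))\qquad\mbox{and}\qquad\alpha_i=0\ \mbox{ for } i\notin A(s).
\]

\begin{lemma}
\label{lem_greedy}
From each $x\in\Rset_+^n\setminus\{0\}$ there is exactly one greedy trajectory $s^\star(\cdot)$. It has the following properties.
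\begin{enumerate}[label=\roman*.]
\item $\dot M\leq-\gamma(M)$ almost everywhere.
\item $\min_is^\star_i$ is non-decreasing until $\Delta$ is reached. The trajectory then stays in $\Delta$, with $\alpha=r$.
\item On a uniform network, the set $A(s^\star(t))$ is non-decreasing in $t$, and the control is the feedback
\begin{equation}
\label{feedback}
z^\star[s]=\hat z(M(s)),\qquad
\alpha_i^\star[s]=\left|\begin{array}{ll}r_i\big/\sum_{j\in A(s)}r_j&\mbox{if } i\in A(s),\\[1mm]0&\mbox{otherwise.}\end{array}\right.
\end{equation}
\end{enumerate}
\end{lemma}

\proof
The function $\Phi(s)=\int_0^{M(s)}\gamma(u)du+\frac12\langle s,Ls\rangle$ is convex on $\Rset^n$, with
\[
\partial\Phi(s)=\gamma(M(s))\,\mathrm{co}\{e_i\,|\,i\in A(s)\}+Ls .
\]
Greedy trajectories solve $R\dot s\in-\partial\Phi(s)$. Conversely, a solution of this inclusion satisfies $r_i\dot s_i=-\alpha_i\gamma(s_i)-(Ls)_i$ for a measurable $\alpha\in\Sigma$ supported on $A(s)$. It stays in $\Rset_+^n\setminus\{0\}$ by (P), since $\gamma(\sigma)/\sigma$ is locally bounded, and so it is greedy. The inclusion is the subgradient flow of $\Phi$ for the scalar product $\langle\cdot,R\,\cdot\rangle$. The subgradient flow of a finite convex function has a unique solution on $[0,+\infty)$ from every initial point \cite[Th.~3.1]{B73}.

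At almost every time, $\dot s_i=\dot M$ for all $i\in A(s)$. Summing over $A(s)$, where $(Ls)_i\geq0$, gives $\dot M\sum_{i\in A(s)}r_i\leq-\gamma(M)$, which implies i. Outside $\Delta$, a least polluted patch is not treated and has $(Ls)_i\leq0$. On $\Delta$, the choice $\alpha=r$ gives a greedy trajectory that stays in $\Delta$. This proves ii.

On a uniform network, the equality of the $\dot s_i$ on $A(s)$ forces $\alpha_i/r_i$ to be constant on $A(s)$, which is \eqref{feedback}. For $i\notin A(s)$ one has $\dot s_i=-\kappa(s_i-m)\geq-\kappa(M-m)\geq\dot M$. Thus every difference $M-s_i$ is non-increasing, which proves iii.
\qed

We write $t^\star(x)$ for the time at which $s^\star$ reaches ${\cal T}$. For $x\notin{\cal T}$, Lemma \ref{lem_greedy} gives
\begin{equation}
\label{tstar}
t^\star(x)\leq\frac{M(x)-\us}{\gamma(\us)},\qquad\mbox{and}\qquad s^\star(t^\star(x))=\us\one\ \mbox{ if } x\in{\cal P}.
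\end{equation}

\section{Study of the relaxed problem}
\label{sec_relaxed}

Taking convex combinations of the velocities produced by the controls $(e_i,\hat z(s_i))$, we obtain the {\em relaxed} dynamics
\begin{equation}
\label{relaxed}
r_i\dot s_i=-p_i\gamma(s_i)-(Ls)_i,\qquad p\in\Sigma .
\end{equation}
Its trajectories are non-negative and bounded, and $s^\star$ is one of them. The system is control-affine with $C^1$ vector fields and a compact convex control set. Hence, on a bounded time interval, its trajectories from $x$ form a compact set for uniform convergence (Filippov's theorem). Those with $p\in\{e_1,\dots,e_n\}$ are dense in this set (relaxation theorem). See \cite[Ch.~2]{V00} for both facts.

\begin{lemma}
\label{lem_comp}
Let $s(\cdot)$ be an admissible trajectory from $x\neq0$ with control $(\alpha,z)$, and let $\tilde s(\cdot)$ solve \eqref{relaxed} from $x$ with $p=\alpha$. Then $\tilde s\leq s$. If the network is connected and $\tilde s_j(t_1)=s_j(t_1)$ for some $j$ and some $t_1>0$, then $s=\tilde s$ on $[0,t_1]$ and, a.e.\ on this interval, $z=\hat z(s_i)$ whenever $\alpha_i>0$.
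\end{lemma}

\proof
The difference $y=s-\tilde s$ solves a system as in (P), with $y(0)=0$,
\[
C_{ii}=\alpha_i\int_0^1\gamma'(\tilde s_i+uy_i)\,du\qquad\mbox{and}\qquad f_i=\alpha_i\big(\gamma(s_i)-\beta(s_i,z)\big)\geq0 .
\]
Hence $y\geq0$. Under the additional hypotheses, $f=0$ a.e.\ on $[0,t_1]$, so $y=0$ there. Since $s_i(t)>0$ for $t>0$, the last claim follows from Lemma \ref{lem_gamma}.
\qed

\begin{proposition}
\label{prop_relaxed}
Let $x\notin{\cal T}$. The minimal time for \eqref{relaxed} is attained and equals $V(x)$. If the network is connected and an admissible control $(\alpha,z)$ is time-optimal, then its trajectory is a time-optimal trajectory of \eqref{relaxed} with $p=\alpha$, and at almost every time
\begin{equation}
\label{ordinary}
p_ip_j>0\ \Longrightarrow\ s_i=s_j .
\end{equation}
\end{proposition}

\proof
The relaxed minimal time $\tilde V$ is attained by compactness, and $\tilde V\leq V(x)$ by Lemma \ref{lem_comp}. Relaxed trajectories with $p\in\{e_1,\dots,e_n\}$ are admissible trajectories. For any $\delta>0$, one of them satisfies $M(s(\tilde V))\leq\us+\delta$. Continuing it greedily gives $V(x)\leq\tilde V+\delta/\gamma(\us)$ by \eqref{tstar}. So $V(x)=\tilde V$.

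If $(\alpha,z)$ is optimal, the trajectory $\tilde s$ of Lemma \ref{lem_comp} is in ${\cal T}$ at time $\tilde V$ and not before. For some $j$ we then have $\us=\tilde s_j(\tilde V)\leq s_j(\tilde V)\leq\us$. Lemma \ref{lem_comp} and the injectivity of $\hat z$ give the result.
\qed

We consider two problems for \eqref{relaxed}: reaching ${\cal T}$ in minimal time $t_f$ from $x\notin{\cal T}$, and minimizing $m(s(t_f))$ for a given $t_f>0$ from $x\neq0$. Write the adjoint vector as $-Rw$. By Pontryagin's Maximum Principle \cite{V00}, an optimal trajectory of either problem admits a non-zero solution of
\begin{equation}
\label{adjoint}
r_i\dot w_i=p_i\gamma'(s_i)w_i+(Lw)_i
\end{equation}
such that, with the {\em switching functions} $\psi_i=w_i\gamma(s_i)$, one has for a.e.\ $t$
\begin{equation}
\label{maxcond}
p_i(t)>0\ \Longrightarrow\ i\in B(t):=\{j\,|\,\psi_j(t)=\max_k\psi_k(t)\}.
\end{equation}
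The transversality conditions for the two problems are, respectively,
\begin{align}
&w(t_f)\geq0,\quad w_i(t_f)=0\ \mbox{ if } s_i(t_f)<\us, \label{trans1}\\
&w(t_f)=\one. \label{trans2}
\end{align}
We call $(s,w,p)$ an {\em extremal}, and write $A(t)=A(s(t))$ and $\bar w=\langle r,w\rangle$. By (P) in reversed time, $w(t)\geq0$ and $w(t)\neq0$ on $[0,t_f]$. The control cancels in the derivative of $\psi_i$:
\begin{equation}
\label{psidot}
r_i\dot\psi_i=\gamma(s_i)(Lw)_i-w_i\gamma'(s_i)(Ls)_i .
\end{equation}
In particular, the switching functions are $C^1$.

\medskip
{\em In the rest of this section the network is uniform with $\kappa>0$.} For $t>0$ all the $s_i$ are positive, so $\max_k\psi_k>0$, and \eqref{psidot} becomes
\begin{equation}
\label{psidot_unif}
\dot\psi_i=\kappa\big(\psi_i-\bar w\gamma(s_i)-\psi_iE(s_i)\big),\qquad\mbox{where}\quad E(u)=\frac{u-m}{\ell(u)}
\end{equation}
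and $m=m(s(t))$. A {\em tie} at time $t\in(0,t_f)$ is a pair $(i,j)$ of elements of $B(t)$ with $i\in A(t)$ and $j\notin A(t)$. We call it {\em regular} if $\dot\psi_j(t)>\dot\psi_i(t)$.

\begin{lemma}
\label{lem_tie}
A tie $(i,j)$ is regular under any of the following conditions:
\begin{enumerate}[label=\roman*.]
\item $\bar w/w_i+2m/s_j>1$;
\item $r_i+r_j\geq1/3$;
\item $\mu$ is $C^2$, $a:=\min_kr_k<1/2$, and $\theta(\sigma)\leq(1+2a)/(1-2a)$ for all $\sigma>0$.
\end{enumerate}
\end{lemma}

\proof
Put $\rho=\gamma(s_i)/\gamma(s_j)>1$. At a tie $w_j=\rho w_i>0$, and \eqref{psidot_unif} gives $\dot\psi_j-\dot\psi_i=\kappa\psi_iN$ with
\[
N=\frac{\bar w}{w_i}\Big(1-\frac1\rho\Big)+E(s_i)-E(s_j).
\]
If $s_j\leq m$, then $E(s_i)\geq0\geq E(s_j)$ and $N>0$. Assume now that $s_j>m$.

i. By convexity of $\gamma$,
\[
(s_i-m)\gamma'(s_i)\geq\gamma(s_i)-\gamma(s_j)+(s_j-m)\gamma'(s_j).
\]
Dividing by $\gamma(s_i)$ gives $E(s_i)\geq1-1/\rho+E(s_j)/\rho$. By \eqref{elasticity}, $E(s_j)\leq2(1-m/s_j)$. Therefore
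\[
N\geq\Big(1-\frac1\rho\Big)\Big(\frac{\bar w}{w_i}+1-E(s_j)\Big)\geq\Big(1-\frac1\rho\Big)\Big(\frac{\bar w}{w_i}+\frac{2m}{s_j}-1\Big)>0 .
\]

ii. Since $w\geq0$ and $s\geq0$,
\begin{equation}
\label{pair}
\bar w/w_i\geq r_i+\rho r_j,\qquad m\geq r_is_i+r_js_j .
\end{equation}
Both $\bar w/w_i$ and $m/s_j$ exceed $r_i+r_j$, so condition i holds.

iii. Let $\vartheta=(1+2a)/(1-2a)$ and $f(u)=(s_j/u)^\vartheta/\ell(s_j)$. The hypothesis gives $1/\ell\geq f$ on $[s_j,s_i]$. By \eqref{pair}, the first term of $N$ is at least
\[
a\Big(\rho-\frac1\rho\Big)>2a\log\rho=2a\int_{s_j}^{s_i}\frac{du}{\ell(u)}\geq2a\int_{s_j}^{s_i}f(u)\,du .
\]
Moreover,
\[
E(s_i)-E(s_j)\geq\Big[(u-m)f(u)\Big]_{s_j}^{s_i}=\int_{s_j}^{s_i}f(u)\Big(1-\vartheta+\frac{\vartheta m}{u}\Big)du .
\]
We add these inequalities and use $m\geq a(s_i+s_j)$ and $1+2a-\vartheta=-2a\vartheta$:
\[
N>a\vartheta\int_{s_j}^{s_i}\frac{f(u)}{u}\,(s_i+s_j-2u)\,du .
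\]
The factor $f(u)/u$ is decreasing. The other factor is odd about the midpoint of the interval and positive on its left. The integral is thus non-negative.
\qed

\begin{lemma}
\label{lem_order}
Consider an extremal of either problem and $t_*\in[0,t_f)$. If all ties in $(t_*,t_f)$ are regular, then $A(t)\subset B(t)$ on $(t_*,t_f)$, and the trajectory is greedy on $[t_*,t_f]$.
\end{lemma}

\proof
Each of the conditions \eqref{trans1} and \eqref{trans2} implies $B(t_f)\subset A(t_f)$.

Suppose that $i\in A(t_0)\setminus B(t_0)$ for some $t_0\in(t_*,t_f)$. Let $t_1>t_0$ be the first later time at which $i\in B$, or $t_1=t_f$ if there is none. Then $p_i=0$ a.e.\ on $[t_0,t_1]$, and on this interval
\[
\frac{d}{dt}\big[e^{\kappa t}(s_i-s_j)\big]=e^{\kappa t}\,\frac{p_j\gamma(s_j)}{r_j}\geq0\qquad\mbox{for every } j .
\]
Hence $i\in A(t_1)$. We show that each $p_j$ vanishes a.e.\ on a left neighborhood of $t_1$.
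\begin{itemize}
\item If $j\in A(t_1)$, the function $e^{\kappa t}(s_i-s_j)$ is non-negative at $t_0$, non-decreasing, and zero at $t_1$. So it is constant and $p_j=0$ a.e.\ on $[t_0,t_1]$.
\item If $j\notin B(t_1)$, the claim follows from \eqref{maxcond} and continuity.
\item If $j\in B(t_1)\setminus A(t_1)$, then $t_1<t_f$, so $i\in B(t_1)$ and $(i,j)$ is a tie. It is regular, so $\psi_j<\psi_i$ just before $t_1$, and \eqref{maxcond} applies.
\end{itemize}
This contradicts $p\in\Sigma$, and proves that $A(t)\subset B(t)$.

Now if $j\in B(t)\setminus A(t)$, then $j$ forms a tie with any $i\in A(t)$, so $t$ is a simple zero of $\psi_j-\psi_i$. There are at most countably many such times. By \eqref{maxcond}, $p(t)$ is supported on $A(t)$ for a.e.\ $t$.
\qed

\section{Synthesis of the optimal strategy}
\label{sec_feedback}

We begin with the total amount of pollutant. For this criterion, condition i of Lemma \ref{lem_tie} propagates backward from the final time, whatever the volumes.

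\begin{proposition}
\label{prop_mass}
Assume that the network is uniform, and let $x\neq0$.
\begin{enumerate}[label=\roman*.]
\item If $\kappa>0$, every admissible trajectory from $x$ satisfies $m(s(t))\geq m(s^\star(t))$ for all $t>0$. Equality at time $t$ holds only if $s=s^\star$ on $[0,t]$.
\item If $\kappa>0$, $x\notin{\cal T}$ and $s^\star(t^\star(x))=\us\one$, then $s^\star$ is the unique time-optimal trajectory. This applies to every $x\in{\cal P}$.
\item If $\kappa=0$, then $s^\star$ is time-optimal.
\end{enumerate}
\end{proposition}

\proof
i. Fix $t_f>0$. A relaxed trajectory that minimizes $m(s(t_f))$ exists by compactness. Let $(s,w,p)$ be an extremal associated with any such trajectory. By \eqref{trans2} and (P), all the $w_i$ are positive. Consider
\[
{\cal G}=\big\{t\in[0,t_f]\ \big|\ \bar w/w_i+2m/s_i>1\ \mbox{ for all } i\in A(t)\big\}.
\]
This set contains $t_f$. It is open in $[0,t_f]$, since $A(t')\subset A(t)$ for $t'$ near $t$. Let $t_*<t_f$ be the infimum of the times $t$ such that $[t,t_f]\subset{\cal G}$. At a tie in $(t_*,t_f)$ one has $m/s_j>m/s_i$, so the tie is regular by Lemma \ref{lem_tie}.i. By Lemma \ref{lem_order}, the trajectory is greedy on $[t_*,t_f]$ and $A(t)\subset B(t)$ on $(t_*,t_f)$. By Lemma \ref{lem_greedy}, $A(\cdot)$ is non-decreasing on $[t_*,t_f]$.

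We claim that $t_*\in{\cal G}$. Take $i\in A(t_*)$ and any index $j$. Let $t_j$ be the first time in $[t_*,t_f]$ at which $j\in A$, or $t_j=t_f$ if there is none. Then
\[
w_j(t_j)=w_i(t_j).
\]
Indeed, this is \eqref{trans2} if $t_j=t_f$. Otherwise $s_i=s_j$ and $\psi_i=\psi_j$ on $(t_j,t_f)$, and the equality follows by continuity. On $[t_*,t_j]$ we have $p_j=0$ a.e., so \eqref{adjoint} gives
\[
\frac{d}{dt}\big[e^{-\kappa t}(w_j-w_i)\big]=-e^{-\kappa t}\,\frac{p_i\gamma'(s_i)w_i}{r_i}\leq0 .
\]
Hence $w_j(t_*)\geq w_i(t_*)$ for every $j$, and $\bar w(t_*)\geq w_i(t_*)$. Since $m>0$, the claim follows.

As ${\cal G}$ is open, $t_*=0$. Thus $s^\star$ is the only relaxed minimizer. For an admissible trajectory, Lemma \ref{lem_comp} now gives $m(s(t_f))\geq m(\tilde s(t_f))\geq m(s^\star(t_f))$, and equality forces $s=\tilde s=s^\star$ on $[0,t_f]$.

ii. The function $m(s^\star(\cdot))$ is decreasing and equals $\us$ at time $t^\star(x)$, while $m\leq\us$ on ${\cal T}$. By i, no admissible trajectory is in ${\cal T}$ before $t^\star(x)$, and only $s^\star$ is in ${\cal T}$ at that time. For $x\in{\cal P}$, use \eqref{tstar}.

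iii. Let $W_+(s)=\sum_ir_iT(\max(s_i,\us))$, which vanishes on ${\cal T}$. Along \eqref{relaxed} with $L=0$, its derivative is $-\sum_{i:\,s_i>\us}p_i\geq-1$ a.e. Equality holds along $s^\star$ until it reaches ${\cal T}$. So $V(x)=W_+(x)=t^\star(x)$.
\qed

\begin{remark}
For $\kappa>0$ and any fixed $x\neq0$, statement ii applies to all sufficiently small thresholds. Indeed, by (P) and Lemma \ref{lem_greedy}, $s^\star$ reaches $\Delta$ in finite time, at a positive level that does not depend on $\us$.
\end{remark}

We now show that uniformity is necessary.

\begin{proposition}
\label{prop_uniform}
Fix a network, a growth function and a threshold. The greedy trajectory is time-optimal from every $x\in{\cal P}$ if and only if the network is uniform.
\end{proposition}

\proof
Sufficiency is contained in Proposition \ref{prop_mass}. For the converse, fix an index $k$, a level $c>\us$ and a small $\varepsilon>0$. Take $x_k=c$ and $x_i=c+\varepsilon$ for $i\neq k$, and put $D=\sum_{i\neq k}d_{ik}$. Solve
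\[
(1-r_k)\dot\sigma=-\gamma(\sigma)-D(\sigma-y),\qquad r_k\dot y=D(\sigma-y),\qquad \sigma(0)=c+\varepsilon,\quad y(0)=c,
\]
up to the first time $t_1$ at which $\sigma=y$. This time is finite, and $c\leq y\leq\sigma\leq c+\varepsilon$ on $[0,t_1]$. The functions $s_k=y$ and $s_i=\sigma$ ($i\neq k$) solve \eqref{relaxed} with
\[
p_k=0,\qquad p_i=\frac{r_i}{1-r_k}+\frac{\sigma-y}{\gamma(\sigma)}\Big(\frac{r_iD}{1-r_k}-d_{ik}\Big)\quad(i\neq k).
\]
These $p_i$ add up to $1$, and are positive for $i\neq k$ if $\varepsilon$ is small. This is therefore the greedy trajectory on $[0,t_1]$. It continues on $\Delta$ with $p=r$ until $t_f=t^\star(x)>t_1$.

Assume that it is time-optimal. By Proposition \ref{prop_relaxed} it is an extremal. By \eqref{maxcond}, the $w_i$ with $i\neq k$ have a common value $\omega>0$ on $[0,t_f]$, and $w_k=\omega$ on $[t_1,t_f]$. On $[0,t_1]$, equation \eqref{adjoint} gives
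\[
(1-r_k)\dot\omega=\gamma'(\sigma)\omega-D(w_k-\omega),\qquad r_k\dot w_k=D(w_k-\omega).
\]
Thus $\frac{d}{dt}(w_k-\omega)\leq\frac{D}{r_k(1-r_k)}(w_k-\omega)$. As $w_k-\omega$ vanishes at $t_1$, it is non-negative on $[0,t_1]$. For $i\neq k$ and $t<t_1$, equation \eqref{psidot} reads
\[
\dot\psi_i=-\frac{d_{ik}}{r_i}\Big(\gamma(\sigma)(w_k-\omega)+\omega\gamma'(\sigma)(\sigma-y)\Big).
\]
The left-hand side does not depend on $i$, and the factor in parentheses is positive. Hence $d_{ik}=c_kr_i$ for all $i\neq k$, with some $c_k\geq0$. This holds for every $k$, and the symmetry of $d$ gives $c_k/r_k=c_i/r_i$. The network is uniform.
\qed

When some patches are initially clean, the greedy trajectory may reach the target before $\Delta$, and a second obstruction appears. It is a failure of the second-order condition for singular arcs of Kelley \cite{K64}, for which we give a direct argument.

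\begin{lemma}
\label{lem_fail}
Let the network be uniform with $\kappa>0$ and $n\geq3$, let $\mu$ be $C^2$, and put $\nu=r_1+r_2$. If $\theta(\us)>(1+\nu)/(1-\nu)$, then for all small $\varepsilon>0$ the greedy trajectory is not time-optimal from
\[
x=(\us+\varepsilon+\varepsilon^2,\ \us+\varepsilon,\ 0,\dots,0).
\]
\end{lemma}

\proof
By \eqref{tstar} and the boundedness of the velocities, $t_f=t^\star(x)$ lies between two positive multiples of $\varepsilon$, and $s=\us(e_1+e_2)+O(\varepsilon)$ on $[0,t_f]$. While $s_1>s_2$, only patch $1$ is treated and $s_1-s_2$ decreases at rate at least $\gamma(\us)$. The two concentrations thus meet at a time $t_1\leq\varepsilon^2/\gamma(\us)<t_f$. Both patches are treated from then on.

Suppose that this trajectory is optimal, hence an extremal. Then $\eta=\psi_1-\psi_2$ is non-negative on $[0,t_1]$ and zero on $[t_1,t_f]$. By \eqref{trans1} we may normalize $w(t_f)=e_1+e_2$, so that $w=e_1+e_2+O(\varepsilon)$ on $[0,t_f]$. From \eqref{psidot_unif},
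\[
\dot\eta=\kappa\big(1-E(s_2)\big)\eta-\kappa\int_{s_2}^{s_1}\big(\bar w\gamma'(u)+\psi_1E'(u)\big)du .
\]
As $\varepsilon\to0$ we have $\bar w\to\nu$, $m\to\nu\us$ and $\psi_1\to\gamma(\us)$. Since $E'=1/\ell-(u-m)\ell'/\ell^2$, the integrand converges uniformly to
\[
\gamma'(\us)\big(\nu+1-(1-\nu)\theta(\us)\big)<0 .
\]
For small $\varepsilon$ we get $\dot\eta>\kappa(1-E(s_2))\eta$ on $[0,t_1)$. With $\eta(0)\geq0$, this gives $\eta(t_1)>0$, a contradiction.
\qed

We can now describe all the networks on which the synthesis of \cite{RRR16} holds without restriction.

\begin{proposition}
\label{prop_third}
Fix a network and a threshold. The following statements are equivalent.
\begin{enumerate}[label=\roman*.]
\item For every $\mu$ satisfying Assumption \ref{H}, the greedy trajectory is time-optimal from every $x\in\Rset_+^n\setminus{\cal T}$.
\item The same holds for every smooth increasing concave $\mu$ with $\mu(0)=0$.
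\item The network is uniform, and either $\kappa=0$ or $r_i+r_j\geq1/3$ for all $i\neq j$.
\end{enumerate}
When they hold and $\kappa>0$, the feedback \eqref{feedback} generates the only optimal trajectory.
\end{proposition}

\proof
Assume iii. The case $\kappa=0$ is Proposition \ref{prop_mass}.iii. If $\kappa>0$, every tie is regular by Lemma \ref{lem_tie}.ii, so every relaxed time-optimal trajectory is greedy by Lemma \ref{lem_order}. Proposition \ref{prop_relaxed} then gives i and the uniqueness. Clearly i implies ii.

Assume ii. The network is uniform by Proposition \ref{prop_uniform}. Suppose that $\kappa>0$ and, after relabeling, $\nu=r_1+r_2<1/3$. Then $n\geq3$ and $(1+\nu)/(1-\nu)<2$. For an integer $k\geq1$ and $K>0$, let
\begin{equation}
\label{family}
\mu(z)=z(1+u)^{-1/k},\qquad u=(z/K)^k .
\end{equation}
Since $\mu'(z)=(1+u)^{-1-1/k}$, this function is increasing and concave. By \eqref{zhat}, $z=\hat z(\sigma)$ for $\sigma=z(2+u)$, and then $\ell(\sigma)=z(1+u)$. Taking logarithmic derivatives in $z$, we find
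\begin{equation}
\label{theta_family}
\theta(\sigma)=\frac{1+ku/(1+u)}{1+ku/(2+u)} .
\end{equation}
Choose $u=k^{-1/2}$, $z=\us/(2+u)$ and $K=zu^{-1/k}$, so that $\sigma=\us$. Then $\theta(\us)\to2$ as $k\to+\infty$, and Lemma \ref{lem_fail} contradicts ii for large $k$.
\qed

For a given growth function, smaller patches may be allowed.

\begin{proposition}
\label{prop_theta}
Let the network be uniform with $\kappa>0$, $n\geq3$ and $r_1\leq r_2\leq\dots\leq r_n$. Let $\mu$ be $C^2$ and $\Theta=\sup_{\sigma>0}\theta(\sigma)$. For the greedy trajectory to be time-optimal for all thresholds and all initial states, it is
\[
\mbox{sufficient that}\quad\Theta\leq\frac{1+2r_1}{1-2r_1},\qquad\mbox{and necessary that}\quad\Theta\leq\frac{1+r_1+r_2}{1-r_1-r_2}.
\]
For $n$ patches of equal volume, the exact condition is thus $\Theta\leq(n+2)/(n-2)$.
\end{proposition}

\proof
Sufficiency follows from Lemma \ref{lem_tie}.iii, Lemma \ref{lem_order} and Proposition \ref{prop_relaxed}. If the second inequality fails, Lemma \ref{lem_fail} applies for a suitable threshold.
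\qed

\section{Study of the minimal-time function}
\label{sec_value}

The network is now arbitrary. For $s\in(0,+\infty)^n$, set $\osc(s)=M(s)-\min_is_i$ and
\[
W(s)=\sum_ir_iT(s_i),\qquad {\cal D}(s)=\sum_{i<j}d_{ij}(s_i-s_j)\Big(\frac1{\gamma(s_j)}-\frac1{\gamma(s_i)}\Big)\geq0 .
\]
Along \eqref{relaxed} one has $\dot W=-1+{\cal D}(s)$. A relaxed trajectory from $x\in{\cal P}$ that is in ${\cal T}$ at time $t_f$ therefore satisfies
\begin{equation}
\label{energy}
t_f=W(x)-W(s(t_f))+\int_0^{t_f}{\cal D}(s(t))\,dt,\qquad W(s(t_f))\leq0 .
\end{equation}
This identity extends the two-patch bounds of \cite[Sec.~5]{RRR16} to all networks. It also bounds the loss incurred by the greedy rule when it is not optimal.

\begin{proposition}
\label{prop_bounds}
For every network and every $x\in{\cal P}$, with $x_-=\min_ix_i$,
\[
W(x)\leq V(x)\leq t^\star(x)\leq T(m(x))\qquad\mbox{and}\qquad
t^\star(x)-W(x)\leq\frac{2\sum_{i<j}d_{ij}}{3\,x_-\gamma(x_-)^2}\,\osc(x)^3 .
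\]
\end{proposition}

\proof
The lower bound follows from \eqref{energy} and Proposition \ref{prop_relaxed}. Along $s^\star$ we have $\dot m=-\gamma(M)\leq-\gamma(m)$, and $m=\us$ at time $t^\star(x)$. Hence $t^\star(x)\leq T(m(x))$.

By \eqref{tstar} and \eqref{energy}, $t^\star(x)-W(x)$ is the integral of ${\cal D}(s^\star)$, which vanishes once $\Delta$ is reached. Until then, Lemma \ref{lem_greedy} shows that $s^\star\geq x_-\one$ and that $\osc(s^\star)$ decreases at rate at least $\gamma(x_-)$. By \eqref{elasticity}, $|(1/\gamma)'|\leq2/(x_-\gamma(x_-))$ on $[x_-,+\infty)$. Thus
\[
{\cal D}(s^\star)\leq\frac{2\sum_{i<j}d_{ij}}{x_-\gamma(x_-)}\osc(s^\star)^2\qquad\mbox{and}\qquad\int_0^{t^\star(x)}\osc(s^\star)^2dt\leq\frac{\osc(x)^3}{3\gamma(x_-)},
\]
which gives the last inequality.
\qed

For two patches, the infimum $V(x)$ is always attained by an ordinary control \cite{RRR16}. On ${\cal P}$, this property also characterizes uniform networks.

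\begin{proposition}
\label{prop_existence}
Let the network be connected and let $\mu$ be $C^2$. An admissible time-optimal control exists from every $x\in{\cal P}$ if and only if the network is uniform. If it is not uniform, then for each $c>\us$ there is an open subset of ${\cal P}$, with $c\one$ in its closure, from which no admissible control is time-optimal.
\end{proposition}

\proof
The uniform case is Proposition \ref{prop_mass}. Otherwise, as seen at the end of the proof of Proposition \ref{prop_uniform}, there is $k$ such that the numbers $d_{ik}/r_i$ ($i\neq k$) are not all equal. By connectedness, $L$ has kernel $\Rset\one$ and range $\one^\perp$. There is thus a unique $h\in\Rset^n$ with
\begin{equation}
\label{defh}
Lh=r-e_k,\qquad h_k=0 .
\end{equation}
At an index where $h$ is minimal one has $(Lh)_i\leq0$, so this index is $k$. Hence $h_i>0$ for $i\neq k$. If these $h_i$ had a common value $h_0$, then \eqref{defh} would give $d_{ik}/r_i=1/h_0$ for all $i\neq k$. So $h_i\neq h_j$ for some $i,j\neq k$. Set
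\begin{equation}
\label{defb}
b=\langle r,h\rangle=\langle h,Lh\rangle>0,\qquad p^\circ=Rh/b\in\Sigma .
\end{equation}

We claim that the open set $\{c\one+\varepsilon\tilde h\ |\ 0<\varepsilon<\delta,\ |\tilde h-h|<\delta\}$ has the required property when $\delta$ is small. If not, there is a sequence of states $c\one+\varepsilon(h+o(1))$, with $\varepsilon\to0$, each of which admits an admissible optimal control. By Proposition \ref{prop_relaxed}, their trajectories are relaxed optimal and satisfy \eqref{ordinary}. Lemma \ref{lem_singular} of the Appendix shows that, along a subsequence, at the times $t=\varepsilon\tau/\gamma(c)$,
\[
p(t)=p^\circ+O(\varepsilon)\qquad\mbox{and}\qquad s_i(t)-s_j(t)=\varepsilon(1-\tau/b)(h_i-h_j)+o(\varepsilon),
\]
uniformly for a.e.\ $\tau\in[b/6,b/3]$. As $p_i^\circ p_j^\circ>0$, this contradicts \eqref{ordinary}.
\qed

\section{Illustrations}
\label{sec_examples}

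Take the Monod law $\mu(z)=\mu_{\max}z/(K+z)$. Up to a constant factor, which does not change $\theta$, it is the case $k=1$ of \eqref{family}. Formula \eqref{theta_family} becomes
\[
\theta(\sigma)=1+\frac{u}{2(1+u)^2},\qquad\sigma=Ku(2+u).
\]
So $\Theta=9/8$, attained at $\sigma=3K$. Consider a uniform network of $n$ equal patches with $\kappa>0$. By Propositions \ref{prop_third} and \ref{prop_theta}, {\em the feedback \eqref{feedback} is time-optimal for all thresholds and all initial states if and only if $n\leq34$}. For $n\geq35$, it fails with $\us=3K$ from the states of Lemma \ref{lem_fail}. It remains optimal on ${\cal P}$ for every $n$.

Next, take three equal patches in a row, with $d_{12}=d_{23}=d>0$ and $d_{13}=0$. For $k=3$, equations \eqref{defh} and \eqref{defb} give $h=(3,2,0)/(3d)$ and $p^\circ=(3/5,2/5,0)$. From $x=(c+3\varepsilon,c+2\varepsilon,c)$, with $c>\us$ and $\varepsilon$ small, no ordinary control is optimal. The minimal time is approached by alternating faster and faster between the first two pumps, in proportions close to $3:2$, during part of the treatment.

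Finally, let $\mu_{\max}=K=\us=1$. Then $T(\sigma)=2\log v-2/v$ up to an additive constant, where $v=\sqrt{1+\sigma}-1$. For three equal patches and $x=(4,3,2)$, Proposition \ref{prop_bounds} gives $4.40\leq V(x)\leq t^\star(x)\leq4.60$. The greedy rule loses less than $5\%$ from this state, whatever the diffusion coefficients.

\section{Conclusion}

We have identified the networks on which treating the most polluted patches first is time-optimal. For a resource that is polluted everywhere, they are exactly the uniform ones, with no restriction on the number or the size of the patches. When clean patches are allowed, a sharp condition on the volumes appears. Two consequences may be useful in practice:
\begin{enumerate}
\item on a uniform network, the optimal feedback from a fully polluted state uses neither the diffusion rate nor the threshold;
\item on any other network, its loss from such a state is at most $T(m(x))-\sum_ir_iT(x_i)$, a quantity that depends neither on the diffusion coefficients nor on the threshold.
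\end{enumerate}
All the results concern the quasi-steady-state model. A complete synthesis in the cases where the greedy rule fails remains open. On connected non-uniform networks, Proposition \ref{prop_existence} shows that it must involve relaxed controls.

\section*{Appendix}

\begin{lemma}
\label{lem_singular}
Let the network be connected with $n\geq3$, let $\mu$ be $C^2$, and let $c>\us$. Fix $k$ and define $h$, $b$, $p^\circ$ by \eqref{defh} and \eqref{defb}. Consider a sequence of states $x=c\one+\varepsilon(h+o(1))$ with $\varepsilon\to0^+$, and a relaxed time-optimal pair $(s,p)$ from each of them. Put $t=\varepsilon\tau/\gamma(c)$. Then, along a subsequence,
\begin{enumerate}[label=\roman*.]
\item $(s-c\one)/\varepsilon\to(1-\tau/b)h$ uniformly for $\tau\in[0,b]$;
\item $p=p^\circ+O(\varepsilon)$ uniformly for a.e.\ $\tau\in[b/6,b/3]$.
\end{enumerate}
\end{lemma}

\proof
Write $g=\gamma(c)$, $g_1=\gamma'(c)$ and $Q(\xi)=\langle\xi,L\xi\rangle$. Primes on functions of $\tau$ denote derivatives in $\tau$. We work on the window $\tau\in[0,2b]$, where $s=c\one+O(\varepsilon)$. For small $\varepsilon$ the target is not reached in this window.

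\medskip
{\em Step 1: limit of the trajectories.} The function $\xi=(s-c\one)/\varepsilon$ satisfies $R\xi'=-p+O(\varepsilon)$. Along a subsequence, $p$ converges weakly-$*$ in $L^\infty$ to some $\bar p$ with values in $\Sigma$, and $\xi$ converges uniformly to the solution of $R\bar\xi'=-\bar p$, $\bar\xi(0)=h$. For bounded $\xi$ one has ${\cal D}(c\one+\varepsilon\xi)=\varepsilon^2g_1g^{-2}(Q(\xi)+o(1))$. So \eqref{energy} gives
\[
V(x)-W(x)\geq\varepsilon^3\frac{g_1}{g^3}\Big(\int_0^{2b}Q(\bar\xi)\,d\tau+o(1)\Big).
\]
For an upper bound, apply the constant control $p^\circ$ for $\tau\in[0,b]$, and the greedy control afterwards. The first phase has $\xi=(1-\tau/b)h+o(1)$, and ends at a state of ${\cal P}$ with oscillation $o(\varepsilon)$. By Proposition \ref{prop_bounds}, the second phase contributes $o(\varepsilon^3)$ to the integral in \eqref{energy}. It ends at $\us\one$, where $W=0$. Since $Q(h)=b$, we get $V(x)-W(x)\leq\varepsilon^3g_1g^{-3}(b^2/3+o(1))$. Therefore
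\begin{equation}
\label{upper}
\int_0^{2b}Q(\bar\xi)\,d\tau\leq\frac{b^2}{3}.
\end{equation}
On the other hand, $\bar\xi_k\leq0$, and \eqref{defh} gives $\langle\bar\xi,Lh\rangle=b-\tau-\bar\xi_k$. For $\tau\leq b$, the Cauchy--Schwarz inequality for $Q$ yields
\[
Q(\bar\xi)\geq\frac{(b-\tau-\bar\xi_k)^2}{b}\geq\frac{(b-\tau)^2}{b}.
\]
The last function has integral $b^2/3$ on $[0,b]$. By \eqref{upper}, both inequalities are equalities, and $Q(\bar\xi)=0$ on $[b,2b]$. On $[0,b]$ we thus have $\bar\xi_k=0$ and $\bar\xi\in\Rset h+\Rset\one$, whence $\bar\xi=(1-\tau/b)h$. On $[b,2b]$ we have $\bar\xi\in\Rset\one$. This proves i, and shows that
\begin{equation}
\label{pbar}
\bar p=p^\circ\ \mbox{ a.e.\ on }[0,b],\qquad\bar p=r\ \mbox{ a.e.\ on }[b,2b].
\end{equation}

{\em Step 2: limit of the switching functions.} Normalize the adjoint vector by $\max_iw_i(0)=1$. By \eqref{adjoint}, $w=w(0)+O(\varepsilon)$ in the window, so $\psi=g\,w(0)+O(\varepsilon)$. By \eqref{pbar} and \eqref{maxcond}, for small $\varepsilon$ each index belongs to $B(t)$ at some time of the window. It follows that $w=\one+O(\varepsilon)$. Hence $Lw$ and $Ls$ are $O(\varepsilon)$, and so is $\dot\psi$ by \eqref{psidot}. Each $\psi_i$ then varies by $O(\varepsilon^2)$ in the window and is maximal at some time. Consequently
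\[
\phi(\tau)=\frac{g}{2g_1\varepsilon^2}\Big(\psi(\varepsilon\tau/g)-\max_j\psi_j(0)\,\one\Big)
\]
and $\phi'$ are bounded uniformly in $\varepsilon$. We differentiate \eqref{psidot}, using that $\gamma$ is $C^2$, that $\dot w=g_1R^{-1}p+O(\varepsilon)$ and that $\dot s=-gR^{-1}p+O(\varepsilon)$. This gives
\begin{equation}
\label{phi2}
\phi''=Sp+O(\varepsilon)\quad\mbox{a.e.},\qquad\mbox{where}\quad S=R^{-1}LR^{-1}\quad\mbox{and}\quad Sp^\circ=\frac1b\Big(\one-\frac{e_k}{r_k}\Big).
\end{equation}
Along a further subsequence, $\phi\to\bar\phi$ in $C^1$, with $\bar\phi''=S\bar p$. The identity $\int_0^{2b}(\max_j\phi_j-\langle p,\phi\rangle)d\tau=0$ passes to the limit, and the integrand is non-negative. By \eqref{pbar}, $\bar\phi_i=\max_j\bar\phi_j$ on $[0,2b]$ for $i\neq k$, and on $[b,2b]$ for $i=k$. Integrating twice from $\tau=b$, we obtain
\[
\bar\phi_i-\bar\phi_k=\frac{(b-\tau)^2}{2br_k}\quad\mbox{on }[0,b],\qquad i\neq k .
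\]
By \eqref{maxcond}, $p_k=0$ a.e.\ on $[0,b/2]$ when $\varepsilon$ is small.

\medskip
{\em Step 3: an exact singular arc.} Let $H=\{v\in\Rset^n\,|\,v_k=0,\ \langle\one,v\rangle=0\}$, and let $\Pi$ be the orthogonal projection onto $H$. Its kernel is spanned by $\one$ and $e_k$, so $\Pi Sp^\circ=0$ and $\Pi\bar\phi=0$. The operator $S_0=\Pi S|_H$ is symmetric and positive definite, because $S$ is positive semi-definite with kernel $\Rset r$, and $r\notin H$. On $[0,b/2]$ we have $p-p^\circ\in H$, and $y=\Pi\phi$ satisfies
\begin{equation}
\label{y2}
y''=S_0(p-p^\circ)+O(\varepsilon).
\end{equation}
Put $v_i=\max_j\phi_j-\phi_i\geq0$ for $i\neq k$, and $v_k=0$. Then $y=-\Pi v$, so $|y|\leq\sum_iv_i$. By \eqref{maxcond},
\[
\langle y,p-p^\circ\rangle=\langle\phi,p-p^\circ\rangle=\sum_{i\neq k}p_i^\circ v_i\geq|y|\min_{i\neq k}p_i^\circ .
\]
For small $\varepsilon$, the function $F=\frac12\langle y,S_0^{-1}y\rangle$ therefore satisfies
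\[
F''\geq\langle y,p-p^\circ\rangle-O(\varepsilon)|y|\geq c_1\sqrt F\qquad\mbox{a.e.\ on }[0,b/2],
\]
with $c_1>0$ independent of $\varepsilon$. Moreover $F'$ is Lipschitz, and $F\to0$ uniformly.

We conclude with the barrier argument that is classical for dead cores of semilinear equations (see \cite{D85}). For $\tau_0\in[b/6,b/3]$, let $G(\tau)=(c_1/12)^2(\tau-\tau_0)^4$, which solves $G''=c_1\sqrt G$. For small $\varepsilon$, independently of $\tau_0$, we have $F<G$ at $0$ and at $b/2$. On a connected component of $\{F>G\}$, the function $F-G$ would be convex, positive, and zero at both ends. This is impossible, so $F\leq G$ and $F(\tau_0)=0$. Thus $y=0$ on $[b/6,b/3]$, and \eqref{y2} gives ii.
\qed

\end{document}
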